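\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\mathcal F}}

\title{Frattini subgroups of subgroups of $\Out(F_n)$\\ and related groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\Phi_f(G)$ for the intersection of the finite index maximal subgroups of a group $G$. Answering a question of Ivanov, Detcherry and Kalfagianni recently showed that $\Phi_f(G)$ is nilpotent for finitely generated subgroups $G$ of Mapping Class Groups. We let $G$ be an arbitrary subgroup of a Mapping Class Group, of $\Out(F_n)$, or more generally of the outer automorphism group of a virtually compact special group, and prove that $\Phi_f(G)$ is finitely generated, nilpotent, and equal to the Frattini subgroup of $G$. On the way we show that every exponentially growing automorphism of a free group has an eigenvalue outside the unit circle on the homology of some finite index subgroup.
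\end{abstract}

\section{Introduction}

Throughout, $F_n$ is the free group of rank $n$, and $\Gamma_{g,b}$ is the orientation-preserving Mapping Class Group of an orientable surface of genus $g$ with $b$ punctures, with $\Gamma_g=\Gamma_{g,0}$. A group is {\em special} if it is the fundamental group of a {\em compact} special cube complex in the sense of Haglund and Wise \cite{HW}. Examples of virtually special groups are finitely generated free and free abelian groups, surface groups, right-angled Artin and Coxeter groups, and cubulated hyperbolic groups \cite{Ag}. The notation $H<G$ allows equality.

The Frattini subgroup $\Phi(G)$ is the intersection of the maximal subgroups of $G$, and $\Phi_f(G)$ is the intersection of those of finite index. An empty intersection is taken to be $G$, so that always $\Phi(G)<\Phi_f(G)$.

Frattini proved that $\Phi(G)$ is nilpotent for finite $G$, and Platonov \cite{Pl} proved that $\Phi_f(G)$ is nilpotent for finitely generated linear $G$. Following work of Long \cite{Lo}, Ivanov \cite{Iv1} showed that $\Phi(G)$ is nilpotent for finitely generated $G<\Gamma_{g,b}$, and asked whether $\Phi_f(G)$ is too \cite{Iv1,Iv2}. Masbaum and Reid \cite{MR} used quantum representations to show that $\Phi_f(G)=1$ when $g\geq3$ and $G<\Gamma_g$ is normal or contains a finite index subgroup of the Torelli group. They also showed that $\Phi_f(\Out(F_n))=1$ for $n\geq 3$. Recently Detcherry and Kalfagianni \cite{DK}, again using quantum representations, answered Ivanov's question for all finitely generated subgroups of $\Gamma_g$.

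Our main result extends this well beyond surfaces.

\begin{theorem}\label{main}
Let $\Lambda$ be one of the following:
\begin{enumerate}
\item[(i)] a Mapping Class Group $\Gamma_{g,b}$;
\item[(ii)] $\Out(F_n)$ or $\Aut(F_n)$;
\item[(iii)] $\Out(\pi)$ or $\Aut(\pi)$, for $\pi$ a right-angled Artin group;
\item[(iv)] $\Out(\pi)$ or $\Aut(\pi)$, for $\pi$ a virtually special group.
\end{enumerate}
Then for every subgroup $G<\Lambda$, the group $\Phi_f(G)$ is finitely generated and nilpotent, and $\Phi_f(G)=\Phi(G)$.
\end{theorem}

\noindent{\bf Remarks:} (1) In case (i), the gain over the theorem of \cite{DK} is that $G$ need not be finitely generated and that the two Frattini subgroups agree. The main new cases are (ii)--(iv), where quantum representations are not available. In (i) and (ii) it follows that $\Phi_f(G)$ is virtually abelian, by \cite{BLM,BFH}.

\medskip

\noindent (2) Case (iv) contains the others. We list them separately because only (iv) depends on Fioravanti's preprint \cite{Fi}. The compactness in the definition of a special group cannot be dropped (see \S\ref{final}).

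\medskip

Theorem \ref{main} is deduced from a statement about finite quotients.

\begin{theorem}\label{quotients}
Let $\Lambda$ be as in Theorem \ref{main}. A subgroup of $\Lambda$ that is not virtually polycyclic has non-nilpotent image in some finite quotient of $\Lambda$.
\end{theorem}

The representations we use are the actions on the homology of finite covers. McMullen conjectured that these detect positive entropy of a mapping class. This was proved by Liu \cite{Liu}, and independently for surfaces with boundary by Hadari \cite{Ha1}, who also treated fully irreducible elements of $\Out(F_n)$. We need, and prove, the statement for all automorphisms of free groups.

\begin{theorem}\label{eigen}
Let $\varphi\in\Aut(F_n)$. Some conjugacy class grows exponentially under $\varphi$ if and only if $\varphi$ has an eigenvalue of modulus greater than $1$ on $H_1(K;\C)$ for some characteristic subgroup $K<F_n$ of finite index.
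\end{theorem}

Finally, Masbaum and Reid conjectured in \cite[\S 8.1]{MR} that $\Phi_f(G)=1$ if $G<\Gamma_g$ is finitely generated, irreducible and not virtually cyclic. Torsion is the only obstruction to this.

\begin{corollary}\label{conj}
Let $g\geq 2$, and let $G<\Gamma_g$ be irreducible and not virtually cyclic. Then $\Phi_f(G)$ is finite, and so is trivial if $G$ is torsion-free. For every $g\geq 2$ there is a finitely generated such $G$ with $\Phi_f(G)\neq1$.
\end{corollary}

For finitely generated $G$ the finiteness can also be deduced from \cite{DK}.

\section{Proving nilpotency of $\Phi_f$}

Call a subgroup $H<\Lambda$ {\em pronilpotent in $\Lambda$} if its image in every finite quotient of $\Lambda$ is nilpotent. Say that $\Lambda$ has {\em property} (P) if
\begin{enumerate}
\item[(P1)] every subgroup of $\Lambda$ is virtually polycyclic or contains a non-abelian free group, and
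\item[(P2)] no non-abelian free subgroup of $\Lambda$ is pronilpotent in $\Lambda$.
\end{enumerate}
We write $\gamma_i$ for the terms of the lower central series. We often use that every finite index subgroup of a finitely generated group contains a characteristic one of finite index.

\begin{proposition}\label{tool}
If $\Lambda$ has (P), then the conclusions of Theorems \ref{main} and \ref{quotients} hold for $\Lambda$.
\end{proposition}

\begin{proof}
The conclusion of Theorem \ref{quotients} is immediate. Let $G<\Lambda$ and $H=\Phi_f(G)$. If $\alpha$ maps $G$ onto a finite group, then preimages of maximal subgroups are maximal of finite index. So $\alpha(H)<\Phi(\alpha(G))$, and $\alpha(H)$ is nilpotent by Frattini's theorem. In particular $H$ is pronilpotent in $\Lambda$, and so it is virtually polycyclic.

Let $K<H$ be characteristic of finite index. As in \cite[\S3]{DK}, apply the same observation to the conjugation action $G\to\Aut(H/K)$. It shows that $H/K$ is nilpotent modulo its center, hence nilpotent. Thus all finite quotients of $H$ are nilpotent. It follows that $H$ is polycyclic, and then that it is nilpotent, by Hirsch's theorem \cite[5.4.18]{Ro}.

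Suppose that a maximal subgroup $M<G$ does not contain $H$. Let $N$ be the last term $\gamma_i(H)$ not contained in $M$. Then $G=MN$, and $M\cap N$ contains $[N,N]$, so it is normal in $G$. By maximality of $M$, the finitely generated abelian group $V=N/(M\cap N)$ has no proper non-trivial $G$-invariant subgroup. Considering $2V$, we see that $V$ is finite. So $M$ has finite index and therefore contains $H$, a contradiction. Hence $H=\Phi(G)$.
\end{proof}

\begin{lemma}\label{closure}
The group $\GL_d(\Z)$ has (P). Property (P) passes to:
\begin{enumerate}
\item[(a)] subgroups, and overgroups of finite index;
\item[(b)] finite direct products;
\item[(c)] extensions: if $N$ is a finitely generated normal subgroup of $\Lambda$, and $N$ and $\Lambda/N$ have (P), then so does $\Lambda$;
\item[(d)] quotients by finite normal subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\GL_d(\Z)$, (P1) follows from the Tits alternative and Mal'cev's theorem that solvable subgroups of $\GL_d(\Z)$ are polycyclic. By a theorem of Zassenhaus, the derived length of a solvable linear group of degree $d$ is bounded in terms of $d$ alone (see \cite[Chapter 15]{Ro} for both theorems). Hence
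\begin{equation}\label{zass}
\begin{array}{c}
\mbox{a subgroup of $\GL_d(\Z)$ that is nilpotent}\\
\mbox{modulo every prime is polycyclic.}
\end{array}
\end{equation}
This gives (P2).

Property (P1) passes through (a)--(d), because free subgroups of a quotient lift and the class of virtually polycyclic groups is closed under extensions. For (P2), note that if $H$ is pronilpotent in $\Lambda$, then its image under any homomorphism $\Lambda\to\Lambda'$ is pronilpotent in $\Lambda'$. Also $H\cap\Lambda_0$ is pronilpotent in $\Lambda_0$ whenever $\Lambda_0<\Lambda$ has finite index. This proves (a).

In the remaining cases let $E$ be a non-abelian free subgroup that is pronilpotent in the group in question. Recall that non-trivial normal subgroups of $E$ are non-abelian free, and that any two of them meet non-trivially. In (b), it follows that $E$ injects into one of the factors, a contradiction.

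In (c), $E$ cannot inject into $\Lambda/N$, so $E'=E\cap N$ is non-abelian free. If $K<N$ is characteristic of finite index, then $\Lambda$ acts on $N/K$ by conjugation, and so $E'$ has nilpotent image in $\Aut(N/K)$. Its image in $N/K$ is a central extension of this, hence nilpotent. So $E'$ is pronilpotent in $N$, a contradiction.

In (d) we have $E<\Lambda/D$ with $D$ finite. Lift $E$ isomorphically to $\Lambda$, and let $E'$ be the finite index subgroup of the lift that centralizes $D$. If $\alpha$ maps $\Lambda$ onto a finite group, then $\alpha(E')\cap\alpha(D)$ is central in $\alpha(E')$ with nilpotent quotient. So $E'$ is pronilpotent in $\Lambda$, a contradiction.
\end{proof}

Special groups embed in right-angled Artin groups, and hence in some $\GL_d(\Z)$ \cite{HW}. So they are residually finite, have finitely generated center, and have (P).

\section{The homological representations and finite quotients}

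In this section $\pi$ is any finitely generated group. Call $\varphi\in\Aut(\pi)$ {\em quasi-unipotent} if, whenever $K<\pi$ has finite index and $\varphi^m(K)=K$ with $m\geq1$, all eigenvalues of $\varphi^m$ on $H_1(K;\Q)$ are roots of unity. It suffices to check this for characteristic $K$ and $m=1$, since the rational homology of a finite index subgroup of $K$ surjects onto that of $K$. By Kronecker's theorem, if the condition fails then some eigenvalue has modulus greater than $1$.

\begin{lemma}\label{inherit}
Being quasi-unipotent depends only on the outer class of $\varphi$. It is inherited by powers of $\varphi$, and by the automorphisms that $\varphi$ induces on invariant subgroups of finite index, on quotients by invariant normal subgroups, and on invariant retracts.
\end{lemma}

\begin{proof}
For $K$ characteristic of finite index, the inner automorphisms of $\pi$ form a finite normal subgroup of the image of $\Aut(\pi)$ in $\GL(H_1(K;\Q))$. So the actions of two representatives of an outer class have a common power. The claims about powers and finite index subgroups are clear.

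Let $q:\pi\to A$ be the quotient map or the retraction, let $L<A$ be characteristic of finite index, and put $K=q^{-1}(L)$. Some power of $\varphi$ preserves $K$. For this power, $H_1(L;\Q)$ is an equivariant quotient of $H_1(K;\Q)$ in the first case, and an invariant subspace in the second.
\end{proof}

Call $H<\Out(\pi)$ {\em congruence-nilpotent} if its image in $\Out(\pi/K)$ is nilpotent for every characteristic $K<\pi$ of finite index. This holds if $H$ is pronilpotent in some subgroup of $\Out(\pi)$.

The next result plays the role that compactness of the unitary group plays in \cite[\S2]{DK}. The idea of testing commutators against homological eigenvalues appears in \cite{Ha2}.

\begin{proposition}\label{commutator}
If $H<\Out(\pi)$ is congruence-nilpotent, then every element of $[H,H]$ is quasi-unipotent.
\end{proposition}

\begin{proof}
Fix a characteristic $K<\pi$ of finite index, and let $V$ be $H_1(K;\Z)$ modulo torsion. Let $L<\GL(V)$ be the image of the preimage of $H$ in $\Aut(\pi)$. Let $D$ be the image of the inner automorphisms of $\pi$, a finite normal subgroup of $L$. We must show that the eigenvalues of elements of $[L,L]$ are roots of unity.

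Write $L_m$ and $D_m$ for the reductions modulo $m$. The kernel $K_m$ of $K\to V/mV$ is characteristic of finite index in $\pi$, and an automorphism that is inner on $\pi/K_m$ acts on $V/mV$ as an element of $D_m$. So $L_m/D_m$ is a quotient of the image of $H$ in $\Out(\pi/K_m)$, and is nilpotent. The centralizer of $D$ in $L$ is therefore nilpotent modulo every $m$. By (\ref{zass}), $L$ is virtually polycyclic.

The Hirsch length of $\gamma_j(L)$ is eventually constant, so some $\gamma_c(L)/\gamma_{c+1}(L)$ is finite, of order $e$ say. Then $\gamma_j(L)/\gamma_{j+1}(L)$ has exponent dividing $e$ for all $j\geq c$. Take a prime $p$ not dividing $e|D|$. For each $k$, the image of $\gamma_c(L)$ in the nilpotent group $L_{p^k}/D_{p^k}$ has order prime to $p$, and hence so does its image in $L_{p^k}$. The kernel of $L_{p^k}\to L_p$ is a $p$-group. So an element of $\gamma_c(L)$ that is trivial modulo $p$ is trivial modulo every $p^k$, and is the identity. Thus $\gamma_c(L)$ is finite.

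Let $\bar L$ be the image of $L$ acting on the direct sum of the composition factors of $V\otimes\C$. Passing to $\bar L$ does not change eigenvalues. The group $\bar L$ is completely reducible and virtually polycyclic, so by the theorems of Lie--Kolchin and Clifford it has a free abelian normal subgroup $A$ of finite index. Since $A\cap\gamma_c(\bar L)=1$, the finite group $\bar L/A$ acts unipotently on $A$, and hence trivially. So $A$ is central, and $[\bar L,\bar L]$ is finite by Schur's theorem.
\end{proof}

What we need from \cite{Liu} and \cite{Ha1} is the following.

\begin{theorem}[Liu, Hadari]\label{LH}
\begin{enumerate}
\item[(a)] An element of $\Gamma_g$, $g\geq2$, with a pseudo-Anosov component in its Nielsen--Thurston decomposition is not quasi-unipotent.
\item[(b)] A fully irreducible element of $\Out(F_n)$, $n\geq2$, is not quasi-unipotent.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{eigen}}

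An eigenvalue of modulus greater than $1$ gives an element of $K$ whose homology class grows exponentially, and then so does its cyclically reduced length. For the converse we reduce to Theorem \ref{LH} by Dehn filling. The fillings are of the kind used by Dahmani, Hughes, Kudlinska and Touikan \cite{DHKT} to study conjugacy separability.

Call an automorphism {\em atoroidal} if no positive power of it fixes the conjugacy class of a non-trivial element.

\begin{lemma}\label{atoroidal}
An atoroidal automorphism $\psi$ of a non-trivial torsion-free hyperbolic group $\pi$ is not quasi-unipotent.
\end{lemma}

\begin{proof}
Among the non-trivial free factors of $\pi$ whose conjugacy class is $\psi$-periodic (including $\pi$ itself), choose $B$ with the least number of generators. By Lemma \ref{inherit} we may assume that $\psi(B)=B$, and then that $B=\pi$. Note that $\pi$ is not cyclic.

If $\pi$ is free, then $\psi$ is fully irreducible by minimality, and Theorem \ref{LH}(b) applies. Otherwise $\pi$ has a one-ended Grushko factor. Its conjugacy class is periodic, so $\pi$ is one-ended. As $\Out(\pi)$ is infinite, $\pi$ splits over $\Z$ by the theorem of Paulin and Rips (see \cite{BF}). If $\pi$ were not a closed surface group, its canonical JSJ splitting \cite{Bo} would be non-trivial. Then $\psi$ would permute the finitely many conjugacy classes of its infinite cyclic edge groups, which is impossible.

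So $\pi$ is a closed surface group. Passing to the orientation cover and to $\psi^2$, we obtain an orientation-preserving mapping class with no periodic essential curve. This is pseudo-Anosov, and Theorem \ref{LH}(a) applies.
\end{proof}

Now let $F=F_n$, and suppose that the conjugacy class of $w\in F$ grows exponentially under $\varphi$. We use three known results.

\begin{enumerate}
\item[$\bullet$] Up to conjugacy, $F$ has finitely many non-trivial maximal polynomially growing subgroups $P_1,\dots,P_s$. They are finitely generated and form a malnormal family \cite{Le}. Replace $\varphi$ by a power preserving the conjugacy class of each. Then $M=F\rtimes_\varphi\Z$ is hyperbolic relative to their mapping tori $M_i=P_i\rtimes\Z$ \cite{DL,Gh}. Here $M_i\cap F=P_i$ and $FM_i=M$. The element $w$ is not conjugate into any $M_i$, so we may add to the peripheral structure the maximal virtually cyclic subgroup $M_0$ containing $w$ \cite{Os1}.

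\item[$\bullet$] (Dehn filling \cite{Os2}.) There is a finite set $S\subset M\setminus\{1\}$ with the following property. If $N_i\lhd M_i$ is disjoint from $S$ for $0\leq i\leq s$, then the groups $M_i/N_i$ embed in the quotient $\bar M$ of $M$ by the normal closure of the $N_i$, and $\bar M$ is hyperbolic relative to them.

\item[$\bullet$] (Wise's Malnormal Special Quotient Theorem \cite{Wi,AGM}.) There are finite index subgroups $P_i'<P_i$ with the following property. If $N_i\lhd P_i$ has finite index and lies in $P_i'$ for $1\leq i\leq s$, then the quotient $\bar F$ of $F$ by the normal closure of the $N_i$ is hyperbolic and virtually special.
\end{enumerate}

Take $N_0=1$. For $i\geq1$ take $N_i$ characteristic of finite index in $P_i$, contained in $P_i'$ and disjoint from $S$. Since $N_i\lhd M_i$ and $M=FM_i$, the normal closures of the $N_i$ in $F$ and in $M$ coincide. Thus $\bar M=\bar F\rtimes\Z$. This group is hyperbolic relative to virtually cyclic subgroups, so it is hyperbolic. The group $\bar F$ is infinite because $\langle w\rangle<M_0$ embeds in it.

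Let $\pi$ be a torsion-free characteristic subgroup of finite index in $\bar F$, and let $\psi$ be the automorphism of $\pi$ induced by $\varphi$. As $\bar M$ contains no $\Z^2$, the automorphism $\psi$ is atoroidal. By Lemma \ref{atoroidal} it is not quasi-unipotent, and by Lemma \ref{inherit} neither is $\varphi$. \qed

\section{Free products}

In this section $\pi$ is a finitely generated residually finite group with a decomposition
$$\pi=A_1*\cdots*A_k*F_n$$
in which the $A_i$ are non-trivial. They may be cyclic or freely decomposable. Let $\F$ be the set of conjugacy classes of the $A_i$, and $\Out(\pi,\F)$ the group of outer automorphisms preserving each of these classes. Let $\Out(\pi,\F^t)$ be the kernel of the restriction map
$$\Out(\pi,\F)\longrightarrow\Out(A_1)\times\cdots\times\Out(A_k).$$

The pair $(\pi,\F)$ is {\em sporadic} if $k+n\leq1$ or $(k,n)\in\{(2,0),(1,1)\}$. A {\em proper factor} is a vertex group of a splitting of $\pi$ with trivial edge groups in which the $A_i$ are elliptic, other than $1$, $\pi$ and the conjugates of the $A_i$. An element of $\Out(\pi,\F)$ is {\em fully irreducible} if no positive power of it preserves the conjugacy class of a proper factor.

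\begin{proposition}\label{FR}
If $\pi$ has (P), then no non-abelian free subgroup of $\Out(\pi,\F^t)$ is congruence-nilpotent.
\end{proposition}

The proof is an induction modelled on Horbez's proof of the Tits alternative \cite{Ho}. It needs two lemmas.

\begin{lemma}\label{iwip}
If $(\pi,\F)$ is not sporadic, then a fully irreducible element of $\Out(\pi,\F)$ is not quasi-unipotent.
\end{lemma}

\begin{proof}
Let $\varphi$ be a representative. It has a train track map \cite[\S8]{FrM} (see also \cite{Ly}), which means the following. There is a simplicial tree $T$ on which $\pi$ acts minimally, cocompactly and without inversions. Edge stabilizers are trivial, and the non-trivial vertex stabilizers are the conjugates of the $A_i$. There is a map $f:T\to T$ with $f(gx)=\varphi(g)f(x)$ and irreducible transition matrix, such that every iterate of $f$ sends each edge to a non-trivial reduced edge path.

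If the transition matrix were a permutation matrix, $f$ would be an automorphism of $T$. Collapsing all orbits of edges but one would give a one-edge splitting invariant under a power of $\varphi$. Since $(\pi,\F)$ is not sporadic, one of its vertex groups is a proper factor, contrary to full irreducibility. So the length of $f^m(e)$ grows exponentially for every edge $e$.

For an oriented edge $d$, let $Df(d)$ be the first edge of $f(d)$. A {\em turn} is a pair of oriented edges with the same initial vertex. The turns crossed by the paths $f(e)$ fall into finitely many $\pi$-orbits; choose representatives $(d_i,d_i')$. Every turn crossed by a path $f^m(e)$ is a translate of some $(Df^j(d_i),Df^j(d_i'))$, and the two edges of each such pair are distinct.

For each $i$ such that $Df^j(d_i)$ and $Df^j(d_i')$ lie in one $\pi$-orbit for some $j\geq0$, take the least such $j$ and write $Df^j(d_i')=g_i\,Df^j(d_i)$. Then $g_i\neq1$, and
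$$Df^{j+l}(d_i')=\varphi^l(g_i)\,Df^{j+l}(d_i)\qquad\mbox{for all }l\geq0.$$
Choose a characteristic $K<\pi$ of finite index containing none of the finitely many $g_i$. It then contains no $\varphi^l(g_i)$. Since $\pi$ acts freely on oriented edges, no turn crossed by a path $f^m(e)$ consists of two edges in one $K$-orbit. So the induced map $\bar f$ of the finite graph $X=K\backslash T$ has the property that $\bar f^m(\bar e)$ is reduced for all $m$ and all edges $\bar e$.

For large $m$, the path $\bar f^m(\bar e)$ crosses some oriented edge $\epsilon$ twice, so it has a subpath $\epsilon u\epsilon$. The iterates of the loop $\epsilon u$ are then cyclically reduced, and their lengths grow exponentially. Now $\pi_1(X)$ is the quotient of $K$ by the $\varphi$-invariant normal subgroup generated by its vertex stabilizers, and $\bar f$ represents the automorphism of this free group induced by $\varphi$. By Theorem \ref{eigen} that automorphism is not quasi-unipotent. By Lemma \ref{inherit}, neither is $\varphi$.
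\end{proof}

\begin{lemma}\label{sporadic}
Proposition \ref{FR} holds when $(\pi,\F)$ is sporadic.
\end{lemma}

\begin{proof}
If $k+n\leq1$, the group $\Out(\pi,\F^t)$ is finite. In the other two cases define a homomorphism $\theta:A\times B\to\Aut(\pi)$ as follows.
\begin{enumerate}
\item[$\bullet$] If $\pi=A*B$, then $\theta(a,b)$ is conjugation by $a$ on $A$ and by $b$ on $B$.
\item[$\bullet$] If $\pi=A*\langle t\rangle$, put $B=A$. Then $\theta(a,b)$ is the identity on $A$ and sends $t$ to $a^{-1}tb$.
\end{enumerate}
It is a standard consequence of normal forms that the image of $\theta$ in $\Out(\pi,\F^t)$ has index at most $2$. So if the lemma fails, there is a non-abelian free group $E<A\times B$ whose image in $\Out(\pi)$ is congruence-nilpotent.

Since $A\times B$ has (P), $E$ has non-nilpotent image in some finite quotient. Enlarging this quotient, we may take it to be $\bar A\times\bar B$, where $\bar A$ and $\bar B$ are non-trivial finite quotients of $A$ and $B$, and are the same quotient in the second case. Let $\bar\pi$ be $\bar A*\bar B$ or $\bar A*\langle t\rangle$ respectively. The action $\theta$ descends to an action of $\bar A\times\bar B$ on $\bar\pi$.

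For non-trivial $x\in\bar A$ and $y\in\bar B$, let $w(x,y)$ be $xy$ in the first case and $xtyt^{-1}$ in the second. These finitely many cyclically reduced words are pairwise non-conjugate in $\bar\pi$, and $(a,b)$ sends $w(x,y)$ to a conjugate of $w(axa^{-1},byb^{-1})$. Virtually free groups are conjugacy separable \cite{Dy}, so the $w(x,y)$ remain pairwise non-conjugate in some characteristic finite quotient $Q$ of $\bar\pi$. Hence an element of $\bar A\times\bar B$ that acts on $Q$ by an inner automorphism is central.

Choose a characteristic $K<\pi$ of finite index inside the kernel of $\pi\to Q$. Then the image of $E$ in $\bar A\times\bar B$ modulo its center is a quotient of the image of $E$ in $\Out(\pi/K)$, so it is nilpotent. Hence the image of $E$ in $\bar A\times\bar B$ is nilpotent, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{FR}]
We induct on $2n+k$, over all pairs $(\pi,\F)$. By Lemma \ref{sporadic} we may assume that the pair is not sporadic. Suppose that $E<\Out(\pi,\F^t)$ is non-abelian free and congruence-nilpotent, and choose a free subgroup $E_1<[E,E]$ of rank $2$. By Proposition \ref{commutator} and Lemma \ref{iwip}, $E_1$ contains no fully irreducible element.

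Guirardel and Horbez \cite{GH} prove that, for a non-sporadic pair, a finitely generated subgroup of $\Out(\pi,\F)$ with no fully irreducible element virtually preserves the conjugacy class of a proper factor. So a finite index subgroup $E_2<E_1$ preserves the conjugacy class of a proper factor $B$.

The group $B$ is a free product of conjugates of $j$ of the $A_i$ and a free group of rank $m$, where $2\leq 2m+j<2n+k$. Let $\F_B$ be the corresponding system in $B$. Since $B$ is malnormal, restriction gives a homomorphism $E_2\to\Out(B,\F_B^t)$.

We claim that its image is congruence-nilpotent. Let $r:\pi\to B$ be a retraction and let $L<B$ be characteristic of finite index. Choose a characteristic $K<\pi$ of finite index inside $r^{-1}(L)$. If $\varphi(B)=B$ and $\varphi$ acts on $\pi/K$ as conjugation by $g$, then applying $r$ shows that $\varphi$ acts on $B/L$ as conjugation by $r(g)$. So the image of $E_2$ in $\Out(B/L)$ is a quotient of its image in $\Out(\pi/K)$, which proves the claim.

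By induction, then, $E_2\to\Out(B)$ is not injective, and its kernel $E_3$ is non-abelian free. Now $\pi$ is the free product of $B$, conjugates of the other $k-j$ groups $A_i$, and a free group of rank $n-m$. If $\F'$ is this new system, then $E_3<\Out(\pi,(\F')^t)$. As $2(n-m)+(k-j+1)<2n+k$, this contradicts the inductive hypothesis.
\end{proof}

\begin{corollary}\label{freeproduct}
If $\pi$ has (P), and $\Out(A)$ has (P) for each non-cyclic factor $A$ of the Grushko decomposition of $\pi$, then $\Out(\pi)$ has (P).
\end{corollary}

\begin{proof}
Let $\F$ come from the Grushko decomposition, with the infinite cyclic factors placed in $F_n$. Then $\Out(\pi,\F)$ has finite index in $\Out(\pi)$. Horbez \cite{Ho} proves that it has (P1) whenever all the $A_i$ and $\Out(A_i)$ do.

Suppose that $E$ is non-abelian free and pronilpotent in $\Out(\pi,\F)$. By Lemma \ref{closure}(b), $E$ does not inject into $\prod\Out(A_i)$. So $E\cap\Out(\pi,\F^t)$ is non-abelian free and congruence-nilpotent, contrary to Proposition \ref{FR}.
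\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{quotients}}

By Proposition \ref{tool} it suffices to show that each $\Lambda$ has (P). We use Lemma \ref{closure} without further mention. The group $\Aut(\pi)$ embeds in $\Out(\pi*\Z)$, and each of the classes of groups $\pi$ in (ii)--(iv) is closed under $\pi\mapsto\pi*\Z$. So in those cases we need only consider $\Out(\pi)$.

\subsection{Free groups and surfaces}

The group $\Out(F_n)$ has (P) by Corollary \ref{freeproduct}. If $b>0$, then $\Gamma_{g,b}$ is finite or embeds in $\Out(F_{2g+b-1})$. Also $\Gamma_0$ is trivial and $\Gamma_1<\GL_2(\Z)$.

There remains $\Gamma_g$ with $g\geq2$, which has index $2$ in the outer automorphism group of the surface group. Property (P1) is due to Ivanov and McCarthy, together with \cite{BLM} (see \cite{Iv1}). Suppose that $E$ is non-abelian free and pronilpotent in $\Gamma_g$. By Proposition \ref{commutator} and Theorem \ref{LH}(a), no element of $[E,E]$ has a pseudo-Anosov component.

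Let $E'$ be the finite index subgroup of $[E,E]$ acting trivially on homology modulo $3$. By \cite[Chapter 7]{Iv1}, on each component of the complement of its canonical reduction system, $E'$ either acts trivially or contains a pseudo-Anosov element. So $E'$ consists of multitwists along this system and is abelian, a contradiction. This proves (i) and (ii).

\subsection{Right-angled Artin groups}

Let $R_\Delta$ be the right-angled Artin group on the finite graph $\Delta$. We induct on the number of vertices. If $\Delta$ is disconnected, apply Corollary \ref{freeproduct}.

Suppose that $\Delta$ is connected. By Day and Wade \cite{DW}, a finite index subgroup of $\Out(R_\Delta)$ has a finite subnormal series in which each quotient is finitely generated and is free abelian, $\GL_d(\Z)$, or a group $\Out(R_{\Delta'},\F^t)$ for a free product decomposition of the group on a full subgraph $\Delta'$. A group of the last kind has (P) by induction if $\Delta'\neq\Delta$, and is finite if $\Delta'=\Delta$. All terms of the series are finitely generated, so $\Out(R_\Delta)$ has (P). This proves (iii).

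\subsection{Virtually special groups}

\begin{lemma}\label{virtual}
Let $\pi_0$ be a normal subgroup of finite index in a finitely generated group $\pi$. If the center $Z(\pi_0)$ is finitely generated and $\Out(\pi_0)$ has (P), then $\Out(\pi)$ has (P).
\end{lemma}

\begin{proof}
Let $\mathcal A<\Aut(\pi)$ be the finite index subgroup that preserves $\pi_0$ and acts trivially on $\pi/\pi_0$. Let $I\lhd\mathcal A$ consist of the conjugations by elements of $\pi_0$. The kernel of $\mathcal A/I\to\Out(\pi_0)$ is a quotient of the group of cocycles $Z^1(\pi/\pi_0,Z(\pi_0))$, which is finitely generated abelian. So $\mathcal A/I$ has (P). The map $\mathcal A/I\to\Out(\pi)$ has finite kernel and image of finite index.
\end{proof}

Thus we may assume that $\pi$ is special. Equivalently, $\pi$ is a convex-cocompact subgroup of some $R_\Delta$: it acts cocompactly on a convex subcomplex of the universal cover of the Salvetti complex. The least possible number of vertices of $\Delta$ is the {\em ambient rank} of $\pi$. We use Fioravanti's complexity-reduction homomorphism \cite[Proposition 5.3]{Fi} in the following form.

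\begin{theorem}[Fioravanti]\label{fio}
Let $\pi$ be special, one-ended and not virtually a direct product. Then a finite index subgroup of $\Out(\pi)$ has a homomorphism to a product $\Out(H_1)\times\cdots\times\Out(H_k)$ whose kernel is a special group. Each $H_i$ is a special group which is free, or is a closed surface group, or has smaller ambient rank than $\pi$.
\end{theorem}

We induct on the ambient rank $r$, the case $r\leq1$ being trivial. The Grushko factors of $\pi$ are convex-cocompact \cite[\S2.1]{Fi}, so they have ambient rank at most $r$. By Corollary \ref{freeproduct} we may therefore assume that $\pi$ is one-ended.

Embed $\pi$ convex-cocompactly in $R_\Delta$, where $\Delta$ has $r$ vertices. Write $R_\Delta=R_1\times\cdots\times R_l$, where the defining graph of each $R_i$ is not a join. The groups $\pi_i=\pi\cap R_i$ are convex-cocompact, and their product $\pi_0$ is normal of finite index in $\pi$ \cite[\S2.1]{Fi}.

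Recall that a parabolic subgroup is a conjugate of the group on a full subgraph, and that such subgroups are closed under taking roots. So if some $\pi_i$ lay in a proper parabolic subgroup of $R_i$, then $\pi$ would lie in a proper parabolic subgroup of $R_\Delta$, contrary to the minimality of $r$. It follows from \cite[\S6]{MO} that $\pi_i$ has an element lying in no proper parabolic subgroup of $R_i$. By Servatius' centralizer theorem \cite{Se}, all non-trivial powers of this element have cyclic centralizer in $R_i$. Hence $\pi_i$ is either infinite cyclic, or has trivial center and is not virtually a direct product of two infinite groups.

If $l=1$, apply Theorem \ref{fio}. Each $\Out(H_i)$ has (P), by induction or by cases (i) and (ii), using Lemma \ref{virtual} for non-orientable surfaces. The kernel is finitely generated and has (P). So $\Out(\pi)$ has (P).

If $l\geq2$, write $\pi_0=\Z^d\times P$, where $P$ is the product of the non-cyclic $\pi_i$. These have ambient rank less than $r$. They are directly indecomposable with trivial center, so they are permuted by every automorphism of $P$. Thus the product of their outer automorphism groups has finite index in $\Out(P)$, which has (P) by induction. The natural map
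$$\Out(\pi_0)\longrightarrow\GL_d(\Z)\times\Out(P)$$
has finitely generated abelian kernel $\Hom(P,\Z^d)$. So $\Out(\pi_0)$ has (P), and Lemma \ref{virtual} completes the proof of (iv). \qed

\section{Final comments}\label{final}

\subsection{The conjecture of Masbaum and Reid}

\begin{proof}[Proof of Corollary \ref{conj}]
The group $G$ contains a pseudo-Anosov element \cite{Iv1} and is not virtually cyclic, so it is acylindrically hyperbolic \cite{BFu,Os3}. Every infinite normal subgroup of $G$ therefore contains a non-abelian free group \cite{Os3}. As $\Phi_f(G)$ is normal and nilpotent, it is finite.

For the example, let $\iota$ be the hyperelliptic involution of the curve $y^2=x^{2g+1}-x$, and let $G$ be its centralizer in $\Gamma_g$. This is the hyperelliptic Mapping Class Group, which is finitely generated. It contains the Dehn twists about a filling chain of $2g$ curves, so it is irreducible and not virtually cyclic. Now $\iota$ is central in $G$, and is the square of the element $(x,y)\mapsto(-x,\sqrt{-1}\,y)$ of $G$. A maximal subgroup not containing $\iota$ would have index $2$, and so would contain all squares. Hence $\iota\in\Phi(G)$.
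\end{proof}

The first argument shows more generally that $\Phi_f(G)$ is finite for every acylindrically hyperbolic subgroup $G$ of a group $\Lambda$ as in Theorem \ref{main}.

\subsection{The hypothesis on $\pi$}

Theorem \ref{main}(iv) does not extend to finitely generated groups $\pi$ that merely embed virtually in right-angled Artin groups. Let $G$ be a finitely presented infinite simple group. The Rips construction of \cite{HW} gives an exact sequence
$$1\longrightarrow\pi\longrightarrow W\longrightarrow G\longrightarrow1$$
with $\pi$ finitely generated and $W$ torsion-free, hyperbolic and virtually special. Since $W$ is residually finite, $\pi\neq1$. So $\pi$ has trivial centralizer in $W$, and $G$ embeds in $\Out(\pi)$. But $\Phi_f(G)=G$ is not nilpotent.

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, {\em The virtual Haken conjecture}, Doc. Math. 18 (2013).

\bibitem{AGM} I. Agol, D. Groves and J. F. Manning, {\em An alternate proof of Wise's Malnormal Special Quotient Theorem}, Forum Math. Pi 4 (2016).

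\bibitem{BF} M. Bestvina and M. Feighn, {\em Stable actions of groups on real trees}, Invent. Math. 121 (1995).

\bibitem{BFH} M. Bestvina, M. Feighn and M. Handel, {\em Solvable subgroups of $\Out(F_n)$ are virtually abelian}, Geom. Dedicata 104 (2004).

\bibitem{BFu} M. Bestvina and K. Fujiwara, {\em Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002).

\bibitem{BLM} J. S. Birman, A. Lubotzky and J. McCarthy, {\em Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. 50 (1983).

\bibitem{Bo} B. H. Bowditch, {\em Cut points and canonical splittings of hyperbolic groups}, Acta Math. 180 (1998).

\bibitem{DHKT} F. Dahmani, S. Hughes, M. Kudlinska and N. Touikan, {\em Free-by-cyclic groups are conjugacy separable}, arXiv:2509.22346.

\bibitem{DL} F. Dahmani and R. Li, {\em Relative hyperbolicity for automorphisms of free products and free groups}, J. Topol. Anal. 14 (2022).

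\bibitem{DW} M. B. Day and R. D. Wade, {\em Relative automorphism groups of right-angled Artin groups}, J. Topol. 12 (2019).

\bibitem{DK} R. Detcherry and E. Kalfagianni, {\em Ivanov's finite-index Frattini conjecture for subgroups of mapping class groups}, arXiv:2610.01734.

\bibitem{Dy} J. L. Dyer, {\em Separating conjugates in free-by-finite groups}, J. London Math. Soc. 20 (1979).

\bibitem{Fi} E. Fioravanti, {\em Growth of automorphisms of virtually special groups}, arXiv:2501.12321.

\bibitem{FrM} S. Francaviglia and A. Martino, {\em Stretching factors, metrics and train tracks for free products}, Illinois J. Math. 59 (2015).

\bibitem{Gh} P. Ghosh, {\em Relative hyperbolicity of free-by-cyclic extensions}, Compos. Math. 159 (2023).

\bibitem{GH} V. Guirardel and C. Horbez, {\em Boundaries of relative factor graphs and subgroup classification for automorphisms of free products}, Geom. Topol. 26 (2022).

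\bibitem{Ha1} A. Hadari, {\em Homological eigenvalues of lifts of pseudo-Anosov mapping classes to finite covers}, Geom. Topol. 24 (2020).

\bibitem{Ha2} A. Hadari, {\em Non virtually solvable subgroups of mapping class groups have non virtually solvable representations}, arXiv:1805.01527.

\bibitem{HW} F. Haglund and D. T. Wise, {\em Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem{Ho} C. Horbez, {\em The Tits alternative for the automorphism group of a free product}, arXiv:1408.0546.

\bibitem{Iv1} N. V. Ivanov, {\em Subgroups of Teichm\"uller Modular Groups}, Transl. Math. Monogr. 115, Amer. Math. Soc. (1992).

\bibitem{Iv2} N. V. Ivanov, {\em Fifteen problems about the mapping class groups}, Proc. Sympos. Pure Math. 74, Amer. Math. Soc. (2006).

\bibitem{Le} G. Levitt, {\em Counting growth types of automorphisms of free groups}, Geom. Funct. Anal. 19 (2009).

\bibitem{Liu} Y. Liu, {\em Virtual homological spectral radius of surface automorphisms}, J. Amer. Math. Soc. 33 (2020).

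\bibitem{Lo} D. D. Long, {\em A note on the normal subgroups of mapping class groups}, Math. Proc. Cambridge Philos. Soc. 99 (1986).

\bibitem{Ly} R. A. Lyman, {\em Train track maps on graphs of groups}, Groups Geom. Dyn. 16 (2022).

\bibitem{MR} G. Masbaum and A. W. Reid, {\em Frattini and related subgroups of mapping class groups}, Tr. Mat. Inst. Steklova 292 (2016); arXiv:1412.3366.

\bibitem{MO} A. Minasyan and D. Osin, {\em Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015).

\bibitem{Os1} D. Osin, {\em Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. 16 (2006).

\bibitem{Os2} D. Osin, {\em Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\bibitem{Os3} D. Osin, {\em Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{Pl} V. P. Platonov, {\em Frattini subgroup of linear groups and finitary approximability}, Dokl. Akad. Nauk SSSR 171 (1966).

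\bibitem{Ro} D. J. S. Robinson, {\em A Course in the Theory of Groups}, 2nd ed., Springer (1996).

\bibitem{Se} H. Servatius, {\em Automorphisms of graph groups}, J. Algebra 126 (1989).

\bibitem{Wi} D. T. Wise, {\em The Structure of Groups with a Quasiconvex Hierarchy}, Ann. of Math. Stud. 209, Princeton Univ. Press (2021).

\end{thebibliography}

\end{document}
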